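# Equivariant algebraic $K$-theory of finite rings and the limits of trace methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twisted Dennis trace maps the fixed points of equivariant algebraic $K$-theory to twisted topological Hochschild homology. We show that no refinement of it to topological cyclic homology satisfies a Dundas–Goodwillie–McCarthy theorem once the order of the group fails to be invertible, and we identify the missing term. For a class of finite local rings that includes $\mathbb Z/p^3$, we express $C_p$-equivariant $K$-theory through topological cyclic homology and an infinite wedge of relative $K$-theory spectra of hypersurface complements. Every projective variety occurs. If $p$ divides the order of $G$, then after inverting $|G|$ the $K$-theory of any smooth projective variety over $\mathbb F_p$ is a retract of the relative $G$-equivariant $K$-theory of a nilpotent ideal in a finite ring with trivial action. We deduce that the Dundas–Goodwillie–McCarthy theorem, rigidity, and finite generation each hold for the equivariant $K$-theory of finite local rings exactly when the residue characteristic does not divide $|G|$.

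## 1. Introduction

Trace methods compute algebraic $K$-theory because of the theorem of Dundas, Goodwillie, and McCarthy [DGM]. For a nilpotent ideal $I$ in a ring $R$, it says that the cyclotomic trace
$$K(R,I)\longrightarrow \mathrm{TC}(R,I)$$
is an equivalence. For a finite ring, this reduces the $K$-groups to those of finite fields and to a question about topological Hochschild homology.

There is now a program to do the same equivariantly. A ring $R$ with an action of a finite group $G$ has an equivariant algebraic $K$-theory spectrum [Mer, MM, BGS]. In the form given in [MM, BGS], its fixed points are the $K$-theory $K^G(R)$ of perfect $R$-modules with a semilinear $G$-action. For trivial actions, $K_0^G(R)$ is Swan's representation ring [Swa]. Adamyk, Gerhardt, Hess, Klang, and Kong [AGHKK] construct a twisted Dennis trace
$$K^{C_n}(R)\longrightarrow \mathrm{THH}_{C_n}(R),$$
whose target is the twisted topological Hochschild homology of [ABGHLM], and they lift it to twisted $\mathrm{TR}$ at primes not dividing $n$. Equivariant refinements are built by Chan, Gerhardt, and Klang [CGK] and by Hilman and Ramzi [HR]. Computations of the target appear in [CGKW].

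To compute $K^G$ with these maps, one needs an equivariant Dundas–Goodwillie–McCarthy theorem. If $|G|$ is invertible in $R$, then $K^G(R)$ is the $K$-theory of the twisted group ring and the classical theorem applies. Elmanto and Sosnilo [ES] extend this to linearly reductive group schemes, and Naumann and Ravi [NR] prove equivariant rigidity when $|G|$ is invertible. In this paper we treat the remaining case. We find that relative equivariant $K$-theory is then as complicated as the $K$-theory of algebraic varieties.

Write $K'$ for the $K$-theory of coherent sheaves, so that $K'(X)=K(X)$ for smooth $X$. The following is a special case of Theorem 5.3.

**Theorem 1.1.** *Let $G$ be a finite group, $p$ a prime dividing $|G|$, and $X$ a projective scheme over $\mathbb F_p$. There is a finite commutative local ring $(R,\mathfrak m)$, with residue field $\mathbb F_p$ and trivial $G$-action, such that*
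$$\bigvee_{r\ge1}K'(X_{\mathbb F_{p^r}})\big[\tfrac1{|G|}\big]\quad\text{is a retract of}\quad K^G(R,\mathfrak m)\big[\tfrac1{|G|}\big].$$

By contrast, the non-equivariant relative groups $K_i(R,\mathfrak m)$ are finite $p$-groups.

Theorem 1.1 comes from a computation. For a polynomial $f\in\kappa[x_1,\dots,x_n]$ over a field $\kappa$, set
$$\mathrm{Van}(f)=\mathrm{fib}\Big(f^*\colon K(\mathbb G_{m,\kappa})\longrightarrow K\big(\mathbb A^n_\kappa\setminus V(f)\big)\Big).$$
Let $k$ be a perfect field of characteristic $p$, and let $W=W(k)$. Fix $N\ge3$, $n\ge0$ and $d\ge2$. Let $f_1,\dots,f_n\in W[x_1,\dots,x_n]$ be forms of degree $d$ whose reductions have no common zero in $\mathbb P^{n-1}_k$, and put
$$R=W[x_1,\dots,x_n]/(p^N,f_1,\dots,f_n).\tag{1}$$
This is an Artinian local ring, finite if $k$ is. A closed point $a=(a_0,\dots,a_n)$ of $\mathbb A^{n+1}_k$ determines a form $f_a=a_1f_1+\dots+a_nf_n$ over its residue field $k(a)$. The following is proven as Theorem 4.6.

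**Theorem 1.2.** *For $R$ as in (1), with trivial action, there is a map*
$$\rho\colon K^{C_p}(R)\longrightarrow\bigvee_{a\in|\mathbb A^{n+1}_k|}\mathrm{Van}(f_a)$$
*with the following properties.*

1. *Its restriction to $K^{C_p}(R,\mathfrak m)$ is an equivalence after inverting $p$.*
2. *There is a cofiber sequence $K(R[C_p])\to\mathrm{fib}(\rho)\to\bigvee_a\Sigma \mathcal N_a$. Here $\mathcal N_a$ is the fiber of the map from $\mathrm{TC}$ to its cdh sheafification, evaluated on an explicit hypersurface with support at one point.*

Thus the fiber of $\rho$ is governed by $K(k)$ and topological cyclic homology, and the target of $\rho$ is the additional term. For example, take $R=\mathbb Z/p^N$. Writing $q$ for the cardinality of $k(a)$, we obtain
$$K_i^{C_p}\big(\mathbb Z/p^N,(p)\big)[\tfrac1p]\;\cong\bigoplus_{a\in|\mathbb A^1_{\mathbb F_p}|}\begin{cases}\mathbb Z[\frac1p]& i=0,\\ \mathbb Z[\frac1p]\oplus\mathbb Z/(q-1)& i=1,\\ \mathbb Z/(q^{\lceil i/2\rceil}-1)& i\ge2.\end{cases}$$

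These results decide when the basic theorems of the subject hold equivariantly. Write $\mathrm{TC}^G(R)$ for the topological cyclic homology of the category that defines $K^G(R)$. The following is proven in Section 6.

**Theorem 1.3.** *Let $G$ be a finite group and let $p\neq\ell$ be primes. The following are equivalent, where $(R,\mathfrak m)$ ranges over finite commutative local rings of residue characteristic $p$ with $G$-action.*

1. *The prime $p$ does not divide $|G|$.*
2. *The trace $K^G(R,\mathfrak m)\to\mathrm{TC}^G(R,\mathfrak m)$ is always an equivalence.*
3. *The spectrum $K^G(R,\mathfrak m)/\ell$ always vanishes.*
4. *The groups $K^G_i(R)$ are always finitely generated.*

*If $p$ divides $|G|$, then for each $n$ there is such a ring, with trivial action, for which $K_i^G(R,\mathfrak m)$ has a free abelian summand of infinite rank whenever $0\le i<n$.*

The proof has two steps. First, a theorem of Orlov [Orl], in the form given by Burke and Walker [BW], turns representations of a cyclic group over a complete intersection into sheaves on a hypersurface. The points $a$ that appear are support varieties in the sense of Avramov and Buchweitz [AB]. They refine the cohomological support of lattices studied in [BBIKP]. Second, the equation $t^p-1=0$ defines a node over $W$, so one expects Knörrer periodicity [Knö] to remove the group from the problem. The usual Knörrer functor is not available here, because the two branches of the node do not retract onto their intersection. We prove the required statement in homotopy $K$-theory by a deformation argument. Descriptions of the $K$-theory of singularity categories by vanishing cycles, of which $\mathrm{Van}(f)$ is an instance, go back to [BRTV] and [BD].

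Our results concern semilinear actions on perfect modules. We make no claim about the $K$-theory of compact modules in genuine $G$-spectra, which is a different invariant. We also do not evaluate the $p$-primary spectra $\mathcal N_a$.

### 1.1. Organization

Section 2 collects background on equivariant $K$-theory, supports, and singularity categories. In Section 3 we decompose the equivariant $K$-theory of Artinian complete intersections for all cyclic groups. In Section 4 we evaluate the summands for $C_p$. In Section 5 we realize projective varieties and pass to arbitrary finite groups. Section 6 contains the applications to trace methods.

### 1.2. Notation and Conventions

We write $K$ for nonconnective $K$-theory and $KH$ for homotopy $K$-theory. Schemes are separated, noetherian, and of finite Krull dimension, and $|X|$ is the set of closed points of $X$. The stable $\infty$-category of bounded complexes with coherent cohomology is $\mathrm{Coh}(X)$. Its $K$-theory is Quillen's $K'(X)$ [Sch]. Pullbacks and tensor products of complexes are derived. Group actions on rings are trivial unless we say otherwise.

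## 2. Background

### 2.1. $K$-theory with supports

Let $Z$ be a closed subset of a scheme $Y$. We write $K(Y\text{ on }Z)$ for the fiber of $K(Y)\to K(Y\setminus Z)$, and similarly for other invariants. By dévissage, coherent complexes on $Y$ supported on $Z$ have $K$-theory $K'(Z)$. Since $K'$ is homotopy invariant, there are maps
$$K(Y\text{ on }Z)\longrightarrow KH(Y\text{ on }Z)\longrightarrow K'(Z),$$
natural for pullback along maps of finite Tor-dimension.

**Definition 2.1.** Let $K^{\mathrm{sg}}(Y\text{ on }Z)$ and $KH^{\mathrm{sg}}(Y\text{ on }Z)$ be the cofibers of the maps from $K(Y\text{ on }Z)$ and $KH(Y\text{ on }Z)$ to $K'(Z)$.

We use the following facts.

* **(K1)** The spectrum $K(Y\text{ on }Z)$ is the $K$-theory of perfect complexes supported on $Z$. Both it and $KH(Y\text{ on }Z)$ are unchanged by a flat map that is an isomorphism over a closed subscheme containing $Z$ [TT, Theorems 2.6.3, 7.1, 7.4].
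* **(K2)** If $Y$ is regular at the points of $Z$, then both maps displayed above are equivalences [Qui, TT].
* **(K3)** Let $\widetilde Y\to Y$ be proper and an isomorphism away from a closed subscheme $C$, and let $\widetilde C$ be the preimage of $C$. Then $KH$ takes this abstract blow-up square to a cartesian square [Cis]. The same holds with supports in the preimages of a closed subset of $Y$.
* **(K4)** If $A$ is a nonnegatively graded ring, then $KH(A_0)\simeq KH(A)$. The same holds with supports in a closed subset of $\operatorname{Spec}A_0$ and its preimage. Also, $KH$ is invariant under nilpotent ideals [We2].
* **(K5)** For every ring $A$, one has $NK_*(A)[1/p]\cong NK_*(A[1/p])$ [We1]. By Zariski descent, $K(Y\text{ on }Z)\to KH(Y\text{ on }Z)$ is therefore an equivalence after inverting $p$ whenever $Z\subset V(p)$.
* **(K6)** The fiber of $K\to KH$ is the fiber of $\mathrm{TC}\to L_{\mathrm{cdh}}\mathrm{TC}$. Indeed, $KH=L_{\mathrm{cdh}}K$ [KST], and the fiber of the cyclotomic trace is a cdh sheaf [LT].

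### 2.2. Equivariant algebraic $K$-theory

For a ring $R$ with $G$-action, we set $K^G(R)=K(\mathrm{Perf}(R)^{hG})$. Its connective cover is the fixed point spectrum considered in [MM, AGHKK]. For a local ring $(R,\mathfrak m)$, we write $K^G(R,\mathfrak m)$ for the fiber of $K^G(R)\to K^G(R/\mathfrak m)$.

If $R$ is noetherian and the action is trivial, then $\mathrm{Perf}(R)^{hG}$ is the full subcategory of $\mathrm{Coh}(R[G])$ consisting of complexes that are perfect over $R$. It contains $\mathrm{Perf}(R[G])$, and we call the Verdier quotient the *stable category* $\mathrm{St}_G(R)$. There is a cofiber sequence
$$K(R[G])\longrightarrow K^G(R)\longrightarrow K(\mathrm{St}_G(R)).\tag{2}$$

**Lemma 2.2.** *Let $(R,\mathfrak m)$ be an Artinian local ring with residue field $k$ of characteristic $p$. Then $K^{C_p}(R,\mathfrak m)\to K(\mathrm{St}_{C_p}(R))$ is an equivalence after inverting $p$.*

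*Proof.* By (2), it is enough to show that $K(R[C_p])\to K^{C_p}(k)$ is an equivalence after inverting $p$. Both $R$ and $R[C_p]$ are nilpotent extensions of $k$. So by (K4) and (K5), the maps $K(k)\leftarrow K(R)\to K(R[C_p])$ are equivalences after inverting $p$. Forgetting the action is an equivalence $K^{C_p}(k)=K'(k[C_p])\to K(k)$, by dévissage. Under these identifications, our map is given by tensoring with a free module of rank $p$. ∎

### 2.3. Singularity categories

The *singularity category* of $Y$ is $\mathrm{Sing}(Y)=\mathrm{Coh}(Y)/\mathrm{Perf}(Y)$. A coherent complex is perfect at a point exactly when its derived fiber there is bounded. The points where it is not perfect form a closed set, which depends only on its class in $\mathrm{Sing}(Y)$.

**Theorem 2.3** ([Orl], [BW, Theorem 1 and §2.3]). *Let $S$ be a regular ring of finite Krull dimension, let $g_1,\dots,g_c$ be a regular sequence, and put $A=S/(g_1,\dots,g_c)$. Let $H\subset\mathbb P^{c-1}_S$ be the hypersurface $\sum T_ig_i=0$. Pullback to $\mathbb P^{c-1}_A$, followed by pushforward to $H$, induces an equivalence $\mathrm{Sing}(A)\simeq\mathrm{Sing}(H)$.*

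## 3. Cyclic groups and hypersurfaces

In this section, $Q$ is a regular ring of finite Krull dimension and $g_1,\dots,g_c$ is a regular sequence, with $c\geq1$, such that $R=Q/(g_1,\dots,g_c)$ is Artinian. Let $t$ generate $C_m$, and put $w=t^m-1$. Consider the hypersurface
$$Y=\operatorname{Spec}Q[t,b_1,\dots,b_c]\big/\big(w-\textstyle\sum b_ig_i\big)$$
and its closed subscheme $\Pi=\operatorname{Spec}R[C_m][b_1,\dots,b_c]$.

For $P\in\mathrm{Coh}(R[C_m])$, regard $P[b_1,\dots,b_c]$ as a coherent complex on $Y$. Let $\sigma(P)\subset\Pi$ be the set of points where it is not perfect. For $\xi\in|\Pi|$, let $\mathrm{St}_\xi\subset\mathrm{St}_{C_m}(R)$ be the full subcategory of objects with $\sigma(P)\subset\{\xi\}$.

**Theorem 3.1.** *There are equivalences $K(\mathrm{St}_\xi)\simeq K^{\mathrm{sg}}(Y\text{ on }\xi)$, and the inclusions induce an equivalence*
$$\bigvee_{\xi\in|\Pi|}K(\mathrm{St}_\xi)\xrightarrow{\ \simeq\ }K(\mathrm{St}_{C_m}(R)).$$

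*Proof.* The sequence $w,-g_1,\dots,-g_c$ is regular in $Q[t]$, and its quotient is $R[C_m]$. Let $\overline Y\subset\mathbb P^c_{Q[t]}$ be the hypersurface $T_0w=\sum T_ig_i$. Theorem 2.3 gives an equivalence
$$\Psi\colon\mathrm{Sing}(R[C_m])\longrightarrow\mathrm{Sing}(\overline Y).$$
Let $H\subset\overline Y$ be the Cartier divisor $T_0=0$. Its complement is $Y$, and $\Psi(P)|_Y=P[b_1,\dots,b_c]$. Moreover, $H$ is the hypersurface that Theorem 2.3 attaches to the presentation $R[t]=Q[t]/(g_1,\dots,g_c)$. Let $\Psi'\colon\mathrm{Sing}(R[t])\to\mathrm{Sing}(H)$ be the corresponding equivalence.

Since $T_0$ is a nonzerodivisor on both $\overline Y$ and $\mathbb P^c_{R[C_m]}$, base change identifies $\Psi(P)|_H$ with $\Psi'(P)$, where $P$ is viewed as an $R[t]$-module. It follows that these conditions are equivalent:

* $\Psi(P)$ is perfect at every point of $H$;
* $\Psi(P)|_H$ is perfect;
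* $P$ is perfect over $R[t]$;
* $P$ is perfect over $R$.

For the last equivalence, a perfect $R[t]$-complex has finite Tor-dimension over $R$, and $P$ is coherent over $R$. Conversely, $P$ is the cone of an endomorphism of $P\otimes_RR[t]$.

The non-perfect locus of $\Psi(P)$ is closed in $\mathbb P^c_{R[C_m]}$. If it misses the hyperplane $T_0=0$, then it is both proper and affine over an Artinian ring, so it is a finite subset of $|\Pi|$. Hence $\Psi$ identifies $\mathrm{St}_{C_m}(R)$ with the filtered union, over finite sets $T\subset|\Pi|$, of the kernels $\mathcal K_T$ of
$$\mathrm{Sing}(\overline Y)\longrightarrow\mathrm{Sing}(\overline Y\setminus T).$$
Under this identification, $\mathrm{St}_\xi$ corresponds to $\mathcal K_{\{\xi\}}$.

The displayed functor is a Verdier quotient, because the composite $\mathrm{Coh}(\overline Y)\to\mathrm{Coh}(\overline Y\setminus T)\to\mathrm{Sing}(\overline Y\setminus T)$ is one. So $K(\mathcal K_T)$ is the fiber of the induced map on $K$-theory. By the localization sequences for $K$ and $K'$, this fiber is
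$$\mathrm{cofib}\big(K(\overline Y\text{ on }T)\to K'(T)\big)\simeq\bigvee_{\xi\in T}K^{\mathrm{sg}}(Y\text{ on }\xi),$$
naturally in $T$. The result follows because $K$-theory commutes with filtered unions. ∎

## 4. The group of order $p$

We now take $m=p$ and let $R$ be as in (1). We apply Section 3 to $Q=W[x_1,\dots,x_n]$ and the regular sequence $p^N,f_1,\dots,f_n$, with corresponding variables $b=(b_0,\dots,b_n)$. Put
$$y=t-1,\qquad q(y)=\sum_{j=2}^p\binom pj y^j,\qquad F=\sum_{i=1}^nb_if_i(x).$$
Then $Y\subset\operatorname{Spec}W[b,y,x]$ is the hypersurface
$$py+q(y)-b_0p^N=F.$$
The closed points of $\Pi$ are the points $\xi_a=\{p=y=x=0,\ b=a\}$, for $a\in|\mathbb A^{n+1}_k|$. We first treat a simpler hypersurface, and then deform $Y$ to it.

### 4.1. A graded model

Let $Y_0\subset\operatorname{Spec}W[b,y,x]$ be the hypersurface $py=F$. It also contains the points $\xi_a$.

**Proposition 4.1.** *There is an equivalence $KH^{\mathrm{sg}}(Y_0\text{ on }\xi_a)\simeq\mathrm{Van}(f_a)$.*

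*Proof.* Let $\kappa=k(a)$, and let $T=\mathbb A^1_\kappa\times V(f_a)$ be the fiber of $Y_0$ over the closed point $a$ of $\operatorname{Spec}W[b]$.

We claim that $Y_0$ is regular at every point of $T\setminus\{\xi_a\}$. Where $x\ne0$, some $f_i$ is a unit, and the equation can be solved for $b_i$. Where $x=0$ and $y\neq0$, the element $py$ is a regular parameter of the ambient scheme, while $F$ lies in the square of the maximal ideal because $d\ge2$. This proves the claim. By localization and (K2), we get
$$KH^{\mathrm{sg}}(Y_0\text{ on }\xi_a)\simeq KH^{\mathrm{sg}}(Y_0\text{ on }T).$$

Give $x_i$ degree $1$ and $y$ degree $d$. Then $\mathcal O(Y_0)$ is nonnegatively graded, with degree zero part $W[b]$. By (K4) and (K2), pullback is an equivalence
$$K(\kappa)\simeq KH(\operatorname{Spec}W[b]\text{ on }a)\longrightarrow KH(Y_0\text{ on }T).$$
As a module over $W[b,y,x]$, the ring $\mathcal O(Y_0)$ is the Koszul complex on $py-F$. So by dévissage, the composite $K(\kappa)\to K'(T)$ is given by tensoring with the Koszul complex on $f_a$ over $\kappa[y,x]$. After removing $y$ by homotopy invariance, this is the map
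$$f_a^*\colon K(\mathbb A^1_\kappa\text{ on }0)\longrightarrow K(\mathbb A^n_\kappa\text{ on }V(f_a)).$$
The map $f_a^*\colon K(\mathbb A^1_\kappa)\to K(\mathbb A^n_\kappa)$ is an equivalence. Comparing localization sequences, the cofiber of the displayed map is therefore $\mathrm{Van}(f_a)$. ∎

### 4.2. Constant families

Let $B$ be the $p$-adic completion of $W[\lambda,b]$. It is a regular domain, and $B/p=k[\lambda,b]$. Below, $\mathbb A^1$ without further decoration is $\operatorname{Spec}k[\lambda]$.

**Definition 4.2.** A *family* $(\mathcal X,\mathcal Z)$ consists of a $B$-scheme $\mathcal X$ of finite type and a closed subset $\mathcal Z\subset V(p)$. For $\epsilon\in\{0,1\}$, a subscript $\epsilon$ denotes the locus $\lambda=\epsilon$.

The family is *constant* if both restriction maps
$$KH(\mathcal X\text{ on }\mathcal Z)\longrightarrow KH(\mathcal X_\epsilon\text{ on }\mathcal Z_\epsilon)$$
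are equivalences. It is *elementary* if the following conditions hold:

* with its reduced structure, $\mathcal Z$ is isomorphic over $\mathbb A^1$ to a product $Z\times\mathbb A^1$;
* $\mathcal X$ is regular at the points of $\mathcal Z$;
* $\lambda-\epsilon$ is a regular parameter of $\mathcal X$ at the points of $\mathcal Z_\epsilon$.

**Lemma 4.3.**

1. *Elementary families are constant.*
2. *Constancy depends only on an open neighborhood of $\mathcal Z$. If $\mathcal Z'\subset\mathcal Z$ is closed, and both $(\mathcal X,\mathcal Z')$ and $(\mathcal X\setminus\mathcal Z',\mathcal Z\setminus\mathcal Z')$ are constant, then so is $(\mathcal X,\mathcal Z)$.*
3. *Consider an abstract blow-up square over $\mathcal X$, with supports in the preimages of $\mathcal Z$. If the other three corners are constant, then so is $(\mathcal X,\mathcal Z)$.*

*Proof.* In (1), $\mathcal X_\epsilon$ is regular along $\mathcal Z_\epsilon$, and $\lambda-\epsilon$ is a nonzerodivisor on $\mathcal Z$ and on $\mathcal X$ near $\mathcal Z$. By (K2) and base change, the restriction map is the pullback $K'(Z\times\mathbb A^1)\to K'(Z)$, which is an equivalence. Part (2) is excision and localization. Part (3) follows from (K3), since abstract blow-up squares are stable under base change. ∎

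The next lemma is the main geometric step.

**Lemma 4.4.** *Let $\mathcal S$ be an affine $B$-scheme of finite type with functions $u,z,s,\phi$. Assume the following.*

* *The scheme $V(u,z,s)$ is a $k$-scheme of the form $D\times\mathbb A^1$, with $D$ smooth over $k$, and $u,z,s$ is a regular sequence at each of its points.*
* *The restriction of $\phi$ to $D\times\mathbb A^1$ is pulled back from a function on $D$ whose zero scheme $D'$ is a smooth divisor or empty.*

*Put $\mathcal X_{(j)}=V(uz-s^j\phi)$. Then for every $j\ge0$ and every closed subset $Z\subset D$, the family $\mathcal X_{(j)}$ with support $\mathcal X_{(j)}\cap(Z\times\mathbb A^1)$ is constant.*

*Proof.* The first assumption implies that $\mathcal S$ is regular along $D\times\mathbb A^1$, with $u,z,s$ part of a regular system of parameters. We argue by induction on $j$.

For $j=0$, the support is $(Z\cap D')\times\mathbb A^1$. At its points, the equation agrees with $-\phi$ to first order. Since $D'$ is a smooth divisor, the family is elementary.

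Let $j\ge1$. Define $\widetilde{\mathcal X}\subset\mathcal S\times\mathbb P^1$, with homogeneous coordinates $[\alpha:\alpha']$, by the equations
$$u\alpha'=s\alpha,\qquad z\alpha=s^{j-1}\phi\,\alpha'.$$
It parametrizes lines in the kernel of the matrix $\begin{pmatrix}u&s\\ s^{j-1}\phi&z\end{pmatrix}$, whose determinant is $uz-s^j\phi$. So $\widetilde{\mathcal X}\to\mathcal X_{(j)}$ is proper, and it is an isomorphism away from the locus $\mathcal C$ where the matrix vanishes. The preimage of $\mathcal C$ is $\mathcal C\times\mathbb P^1$.

We have $\mathcal C=D\times\mathbb A^1$ if $j\ge2$, and $\mathcal C=D'\times\mathbb A^1$ if $j=1$. With their induced supports, $\mathcal C$ and $\mathcal C\times\mathbb P^1$ are elementary. By Lemma 4.3(3), it suffices to treat $\widetilde{\mathcal X}$. We divide its support into the closed part $\alpha=0$ and the open part $\alpha\ne0$.

The closed part lies in the chart $\alpha'=1$. Let $\mathcal S_1$ be the subscheme $u=s\alpha$ of $\operatorname{Spec}\mathcal O(\mathcal S)[\alpha]$. In this chart, $\widetilde{\mathcal X}$ is the hypersurface $\alpha z=s^{j-1}\phi$ in $\mathcal S_1$. The functions $\alpha,z,s,\phi$ on $\mathcal S_1$ satisfy the hypotheses of the lemma, with the same $D$ and $D'$. The closed part of the support is the intersection of this hypersurface with $Z\times\mathbb A^1$. So this family is constant by induction.

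The open part is the whole support in the chart $\alpha=1$. There, $\widetilde{\mathcal X}$ is cut out of $\operatorname{Spec}\mathcal O(\mathcal S)[\alpha']$ by
$$s-u\alpha'\qquad\text{and}\qquad z-s^{j-1}\phi\,\alpha'.$$
The support is the product of $\mathbb A^1$ with a closed subset of $Z\times\operatorname{Spec}k[\alpha']$. Let $\mathfrak n$ be the maximal ideal of the ambient scheme at one of its points. Restriction to $V(u,z,s)$ gives a surjection of cotangent spaces, and $u,z,s$ is a basis for its kernel. The first equation has class $s-cu$ in $\mathfrak n/\mathfrak n^2$, for a scalar $c$. For the second equation there are three cases.

* If $j\ge2$, its class is $z-c's$ for a scalar $c'$.
* If $j=1$ and both $\phi$ and $\alpha'$ lie in $\mathfrak n$, its class is $z$.
* If $j=1$ and exactly one of them lies in $\mathfrak n$, it restricts on $V(u,z,s)$ to $-\phi\alpha'$. This is pulled back from a regular parameter of $D\times\operatorname{Spec}k[\alpha']$.

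In each case the two equations are independent in $\mathfrak n/\mathfrak n^2$. At points where $\lambda=\epsilon$, they remain independent after adjoining $\lambda-\epsilon$. So this family is elementary, and Lemma 4.3(2) completes the induction. ∎

### 4.3. The computation

**Proposition 4.5.** *There is an equivalence $KH^{\mathrm{sg}}(Y\text{ on }\xi_a)\simeq KH^{\mathrm{sg}}(Y_0\text{ on }\xi_a)$.*

*Proof.* Put $h(y)=py+\lambda\big(q(y)-b_0p^N\big)\in B[y]$, and let $\mathcal Y\subset\operatorname{Spec}B[y,x]$ be the hypersurface $h=F$. Give it the support
$$\mathcal Z=\{p=y=x=0,\ b=a\}\cong\mathbb A^1_{k(a)}.$$
The fibers $\mathcal Y_1$ and $\mathcal Y_0$ are the base changes of $Y$ and $Y_0$ to the $p$-adic completion of $W[b]$. By (K1), this base change does not affect the spectra in question. The elements $\lambda-\epsilon$ are nonzerodivisors on $\mathcal Y$, and restriction $K'(\mathcal Z)\to K'(\mathcal Z_\epsilon)$ is an equivalence. It is therefore enough to prove that $(\mathcal Y,\mathcal Z)$ is constant.

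We first factor $h$. We have
$$p^{-2}h(p\gamma)=\gamma+\lambda\sum_{j=2}^p\binom pjp^{j-2}\gamma^j-\lambda b_0p^{N-2}.$$
Since $N\geq 3$, this polynomial has the root $\gamma=0$ modulo $p$, with derivative $1$ there. By Hensel's lemma, $h$ has a root $\beta\in p^2B$. Write $h=uz$ with $u=y-\beta$. Modulo $u$, we have
$$z\equiv h'(\beta)=p+\lambda q'(\beta)\in p+p^2B,$$
which is $p$ times a unit of $B$. Thus $u,z$ is a regular sequence in $B[y]$, and $B[y]/(u,z)=k[\lambda,b]$.

Let $\mathcal C=\mathcal Y\cap\{x=0\}$. This is the hypersurface $uz=0$ in $\operatorname{Spec}B[y]$. It is the union of $V(u)$ and $V(z)$, which meet in $V(u,z)$. With support $\mathcal Z$, all three are elementary. A closed cover is an abstract blow-up, so $(\mathcal C,\mathcal Z)$ is constant. If $n=0$, we are done. If $n\ge1$, the same argument shows that $(\mathcal C\times\mathbb P^{n-1},\mathcal Z\times\mathbb P^{n-1})$ is constant.

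Now blow up $\operatorname{Spec}B[y,x]$ along $x=0$, and let $\mathcal Y'$ be the scheme-theoretic preimage of $\mathcal Y$. The map $\mathcal Y'\to\mathcal Y$ is an abstract blow-up with center $\mathcal C$ and exceptional locus $\mathcal C\times\mathbb P^{n-1}$. It remains to treat $(\mathcal Y',\mathcal Z\times\mathbb P^{n-1})$.

In the $i$th standard chart of the blow-up, write $x=sx'$ with $x_i'=1$. There $\mathcal Y'$ has the equation
$$uz=s^d\phi,\qquad\phi=\sum_{l=1}^nb_lf_l(x').$$
The locus $V(u,z,s)$ is $D\times\mathbb A^1$, with $D=\operatorname{Spec}k[b,x']$. The functions $f_l(x')=\partial\phi/\partial b_l$ have no common zero on $D$, so $\phi$ cuts out a smooth divisor. Hence Lemma 4.4 applies in every chart. Stratify $\mathbb P^{n-1}$ by the affine spaces $\{x_1=\dots=x_{i-1}=0,\ x_i\ne0\}$. Each stratum is closed in a chart, so Lemma 4.3(2) finishes the proof. ∎

Let $\rho$ be the composite
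$$K^{C_p}(R)\to K(\mathrm{St}_{C_p}(R))\simeq\bigvee_aK^{\mathrm{sg}}(Y\text{ on }\xi_a)\to\bigvee_aKH^{\mathrm{sg}}(Y\text{ on }\xi_a)\simeq\bigvee_a\mathrm{Van}(f_a).$$
The first equivalence is Theorem 3.1, and the second combines Propositions 4.5 and 4.1.

**Theorem 4.6.** *The restriction of $\rho$ to $K^{C_p}(R,\mathfrak m)$ is an equivalence after inverting $p$. There is a cofiber sequence*
$$K(R[C_p])\longrightarrow\mathrm{fib}(\rho)\longrightarrow\bigvee_a\Sigma\mathcal N_a,$$
*where $\mathcal N_a$ is the fiber of $\mathrm{TC}(Y\text{ on }\xi_a)\to L_{\mathrm{cdh}}\mathrm{TC}(Y\text{ on }\xi_a)$.*

*Proof.* The fiber of $K^{\mathrm{sg}}(Y\text{ on }\xi_a)\to KH^{\mathrm{sg}}(Y\text{ on }\xi_a)$ is the cofiber of $K(Y\text{ on }\xi_a)\to KH(Y\text{ on }\xi_a)$. By (K6) this is $\Sigma\mathcal N_a$, and by (K5) it vanishes after inverting $p$. The first claim now follows from Lemma 2.2, and the second from (2). ∎

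The ring $R[C_p]$ is a nilpotent extension of $k$, so $K(R[C_p])$ is determined by $K(k)$ and topological cyclic homology [DGM].

**Example 4.7.** If $n=0$, then every $f_a$ is zero, and $\mathrm{Van}(f_a)=K(k(a))\vee\Sigma K(k(a))$. Quillen's calculation of the $K$-groups of finite fields gives the formula for $\mathbb Z/p^N$ in the introduction.

## 5. Projective varieties

### 5.1. From varieties to forms

The following lemma uses the familiar device of combining several equations into one by means of auxiliary linear variables.

**Lemma 5.1.** *Let $X$ be a projective $k$-scheme. There is a form $f$ over $k$ of degree at least $2$, nonzero at some $k$-rational point, such that $K'(X_\kappa)$ is a retract of $\mathrm{Van}(f\otimes\kappa)$ for every field extension $\kappa$ of $k$.*

*Proof.* The construction commutes with field extension, so we write the argument over $k$. We may assume that $X$ is nonempty. Embed $X$ in $\mathbb P^m$ with $m\ge1$, and let $\mathbb A^e$ be the space of square matrices of size $m+1$.

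The total space $E$ of $\mathcal O_X(-1)^{\oplus(m+1)}$ is a closed subscheme of $X\times\mathbb A^e$. Let $\Gamma\subset\mathbb A^e$ be its scheme-theoretic image, which is the affine cone over the Segre embedding of $X\times\mathbb P^m$. The map $\mu\colon E\to\Gamma$ is proper, and it restricts to an isomorphism $E\setminus X\cong\Gamma\setminus\{0\}$.

We claim that $K'(X)$ is a retract of $K'(\Gamma)$. The composite
$$K'(X)\simeq K'(E)\xrightarrow{\ \mu_*\ }K'(\Gamma)\longrightarrow K'(\Gamma\setminus\{0\})\simeq K'(E\setminus X)$$
is restriction to $E\setminus X$. Its fiber maps to $K'(E)\simeq K'(X)$ by pushforward along the zero section, which is multiplication by $(1-[\mathcal O(1)])^{m+1}$. This class already vanishes in $K_0(\mathbb P^m)$. So the composite has a retraction, which proves the claim.

Choose forms $h_1,\dots,h_r$ on $\mathbb A^e$, all of the same positive degree, with common zero set $\Gamma$. Put
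$$f=c_1h_1+\dots+c_rh_r,$$
where the $c_i$ are new variables. The identity matrix does not lie in $\Gamma$, so $f$ is nonzero at some rational point.

Let $M$ be the hypersurface $f=1$. Scaling the $c_i$ gives an isomorphism $\{f\ne0\}\cong\mathbb G_m\times M$, under which $f$ is the first projection. The scheme $M$ is a torsor under a vector bundle over $\mathbb A^e\setminus\Gamma$. Therefore
$$\mathrm{fib}\big(K(k)\to K(M)\big)\simeq\mathrm{fib}\big(K(\mathbb A^e)\to K(\mathbb A^e\setminus\Gamma)\big)\simeq K'(\Gamma).$$
The fundamental theorem of $K$-theory now gives $\mathrm{Van}(f)\simeq K'(\Gamma)\vee\Sigma K'(\Gamma)$. ∎

### 5.2. Arbitrary finite groups

Let $f\in k[x_1,\dots,x_n]$ be a form of degree $d\ge2$ that is nonzero at some rational point. After a linear change of coordinates, we may assume that $f(1,0,\dots,0)\ne0$. Choose a homogeneous lift $\tilde f$ to $W$, and put
$$R_f=W[x_1,\dots,x_n]/(p^3,\tilde f,x_2^d,\dots,x_n^d).$$
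This ring has the form (1). Let $A$ be the set of closed points of the line $\{(a_0,1,0,\dots,0)\}\subset\mathbb A^{n+1}_k$. For $a\in A$, we have $f_a=f\otimes k(a)$.

**Proposition 5.2.** *Let $G$ be a finite group containing $C_p$. Restriction to $C_p$, followed by $\rho$ and the projection, gives a map*
$$\rho_A\colon K^G(R_f,\mathfrak m)\longrightarrow\bigvee_{a\in A}\mathrm{Van}(f\otimes k(a)).$$
*This map has a section after inverting $|G|$.*

*Proof.* We first determine how automorphisms of $C_p$ act on the sets $\sigma(P)$ of Section 3. Let $\theta(t)=t^j$, with $0<j<p$. Then $\theta$ defines an automorphism of $Q[[y]]$, and $\theta(w)=vw$ for the unit
$$v=1+t^p+\dots+t^{p(j-1)}.$$
Setting $\theta(b_i)=vb_i$ extends it to an automorphism of $\mathcal O(Y)\otimes_{Q[y]}Q[[y]]$. On $\mathcal O(\Pi)$, it acts by $t\mapsto t^j$ and $b_i\mapsto jb_i$. Perfectness at the points of $\Pi$ can be tested after the flat base change to $Q[[y]]$. It follows that twisting by $\theta$ carries $\mathrm{St}_{\xi_a}$ to $\mathrm{St}_{\xi_{a'}}$, where $a'=j^{\pm1}a$. If $a\in A$ and $j\ne1$, then $a'\notin A$, because its coordinate $a'_1$ is not $1$.

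Now consider the endofunctor $\mathrm{res}^G_{C_p}\mathrm{ind}^G_{C_p}$ of $\mathrm{Perf}(R_f)^{hC_p}$. It commutes with reduction modulo $\mathfrak m$, and it is a sum of functors indexed by double cosets. Those outside the normalizer $N_G(C_p)$ factor through induction from the trivial group, so they vanish on the stable category. The remaining ones are the twists by conjugation, one for each element of $N_G(C_p)/C_p$. Elements of the centralizer $Z_G(C_p)$ contribute the identity functor. By the first paragraph, all other elements move the summands indexed by $A$ to summands not indexed by $A$.

Invert $p$, and let $\iota$ be the inclusion of $\bigvee_{a\in A}\mathrm{Van}(f_a)$ into $K^{C_p}(R_f,\mathfrak m)$ provided by Theorem 4.6. We have shown that $\rho_A\circ\mathrm{ind}^G_{C_p}\circ\iota$ is multiplication by $|Z_G(C_p)/C_p|$. This number divides $|G|$. ∎

**Theorem 5.3.** *Let $k$ be a perfect field of characteristic $p$, let $X$ be a projective $k$-scheme, and let $G$ be a finite group of order divisible by $p$. There is an Artinian local complete intersection $(R,\mathfrak m)$ with residue field $k$ such that, after inverting $|G|$, the spectrum*
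$$\bigvee_{a\in|\mathbb A^1_k|}K'(X_{k(a)})$$
*is a retract of $K^G(R,\mathfrak m)$.*

*Proof.* Take $f$ as in Lemma 5.1 and $R=R_f$, and apply Proposition 5.2. ∎

For $k=\mathbb F_p$, the ring $R_f$ is finite, and $\mathbb A^1_k$ has closed points of every degree. This proves Theorem 1.1.

## 6. Application to trace methods

### 6.1. The failure of relative trace theorems

**Proposition 6.1.** *Let $p$ divide $|G|$, let $n\ge2$, and let $R=R_f$ for the form $f=x_1\cdots x_n$ over $\mathbb F_p$. Then $K_i^G(R,\mathfrak m)$ has a free abelian summand of infinite rank for every $0\le i<n$.*

*Proof.* The complement of $V(f)$ is $\mathbb G_m\times\mathbb G_m^{n-1}$, with $f$ the first projection. By the fundamental theorem, $\mathrm{Van}(f\otimes\kappa)$ is a wedge of suspensions of $K(\kappa)$, in which $\Sigma^iK(\kappa)$ occurs for each $0\le i<n$. Proposition 5.2 therefore gives a rationally surjective homomorphism
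$$K_i^G(R,\mathfrak m)\longrightarrow\bigoplus_{a\in A}\mathbb Z.$$
Its image is free abelian of infinite rank, so it splits off. ∎

*Proof of Theorem 1.3.* Suppose that $p\nmid|G|$, and write $k=R/\mathfrak m$. Then $\mathrm{Perf}(R)^{hG}=\mathrm{Perf}(R\rtimes G)$, and similarly for $k$. The map $R\rtimes G\to k\rtimes G$ is a surjection of finite rings with nilpotent kernel. So (2) is the theorem of [DGM], and (3) follows from (K4) and (K5). Statement (4) holds because the $K$-groups of a finite ring are finitely generated [We3, Chapter IV, §1].

Suppose that $p$ divides $|G|$, and take $R$ as in Proposition 6.1. That proposition gives the last assertion of the theorem, and it shows that $K^G(R,\mathfrak m)/\ell\ne0$. So (3) fails. The groups $K_i^G(\mathbb F_p)=K_i'(\mathbb F_p[G])$ are finitely generated, so (4) fails as well. Finally, $\mathrm{THH}(\mathrm{Perf}(R)^{hG})$ and $\mathrm{THH}(\mathrm{Perf}(\mathbb F_p)^{hG})$ are modules over $\mathrm{THH}(R)$, in which $\ell$ is a unit. Hence $\mathrm{TC}^G(R,\mathfrak m)/\ell=0$, and (2) fails. ∎

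The obstruction does not depend on how one chooses to define equivariant topological cyclic homology.

**Corollary 6.2.** *Let $R$ be as in Proposition 6.1. Then $K^G(R,\mathfrak m)$ is not equivalent to any $p$-local spectrum. For $0\le i<n$, the group $\pi_i(K^G(R,\mathfrak m)/p)$ is infinite. For $G=C_p$ and $i$ in the same range, the kernel of the twisted Dennis trace*
$$K_i^{C_p}(R)\longrightarrow\pi_i\mathrm{THH}_{C_p}(R)$$
*has infinite rank.*

*Proof.* The first two claims follow from the free summands of Proposition 6.1. For the third, the underlying spectrum of $\mathrm{THH}_{C_p}(R)$ is $\mathrm{THH}(R)$, whose homotopy groups are $p$-power torsion, while $K_i^{C_p}(R)$ has infinite rank. ∎

In particular, no theory with degreewise finite mod $p$ homotopy groups on finite rings can compute $K^G(R,\mathfrak m)$, even after $p$-completion.

### 6.2. Relationship to Bass's conjecture

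The infinite number of summands is not the only difficulty. Bass's conjecture predicts that the $K'$-groups of schemes of finite type over $\mathbb Z$ are finitely generated.

**Corollary 6.3.** *The following statements are equivalent.*

1. *For every scheme $X$ of finite type over $\mathbb F_p$ and every $i$, the $\mathbb Z[1/p]$-module $K_i'(X)[1/p]$ is finitely generated.*
2. *For every ring $R$ as in (1) with $k=\mathbb F_p$, every closed point $a$, and every $i$, the $\mathbb Z[1/p]$-module $K_i(\mathrm{St}_{\xi_a})[1/p]$ is finitely generated.*

*Proof.* By Section 4, we have $K(\mathrm{St}_{\xi_a})[1/p]\simeq\mathrm{Van}(f_a)[1/p]$. So the first statement implies the second. Conversely, the second statement and Lemma 5.1, applied to $R_f$, give the first for projective $X$. The general case follows by localization and noetherian induction. ∎

We end with a question that our methods leave open. The categories $\mathrm{St}_{\xi_a}$ are invisible to twisted topological Hochschild homology, but they do contribute to $\mathrm{TC}^{C_p}(R)$.

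**Question 6.4.** For $R$ as in (1), does $K^{C_p}(R,\mathfrak m)\to\mathrm{TC}^{C_p}(R,\mathfrak m)$ induce an isomorphism on mod $p$ homotopy groups in all sufficiently large degrees?
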